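\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Kum}{\mathrm{Kum}}

\title{Constant cycle subvarieties of Kummer fourfolds and sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voisin conjectured that on a projective hyperk\"ahler manifold of dimension $2n$, the points whose orbit under rational equivalence has dimension at least $i$ form a set of dimension $2n-i$. We prove this for every projective hyperk\"ahler fourfold and sixfold of generalized Kummer type. In particular, each of them contains a constant cycle Lagrangian subvariety.
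\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective hyperk\"ahler manifold of dimension $2n$. The {\it orbit} $O_x$ of a point $x\in X$ is the set of points with the same class in $\CH_0(X)$. It is a countable union of subvarieties, and a subvariety lying in one orbit is called {\it constant cycle} \cite{Huy14}. On a K3 surface, the constant cycle curves single out the canonical zero-cycle of Beauville and Voisin \cite{BV04}. To obtain an analogous structure on $\CH_0(X)$ in higher dimension, Voisin \cite{Voi16} introduced the sets
$$S_iX:=\{x\in X\,\big|\,\dim O_x\geq i\}.$$
She deduced from Mumford's theorem that $\dim S_iX\leq 2n-i$, and proposed:

\begin{conjecture}[{\cite[Conj.~0.4]{Voi16}}]\label{conj}
For all $0\leq i\leq n$, one has $\dim S_iX=2n-i$.
\end{conjecture}

The case $i=n$, first asked by Pacienza, is the existence of a constant cycle Lagrangian subvariety.

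The conjecture is known for Hilbert schemes of K3 surfaces and for the fourfolds and eightfolds attached to a cubic fourfold \cite{Voi16}, for moduli of stable objects on K3 surfaces \cite{SYZ20}, and for the generalized Kummer varieties $K_n(A)$ of abelian surfaces \cite{Lin16}. The case $i=1$ holds throughout the $K3^{[n]}$ and Kummer deformation types \cite{CMP24, MP18, MP23}, and coisotropic subvarieties of higher codimension were found in certain families in \cite{KLM19}. The case $i=n$ holds in the presence of a Lagrangian fibration \cite{Lin20}, and for manifolds attached to very general Gushel--Mukai fourfolds \cite{FGLZ24}. Voisin \cite{Voi16} also reports work of Charles and Pacienza on $i=2$ in type $K3^{[2]}$.

In Kummer type, both $K_n(A)$ and the Lagrangian fibered manifolds have Picard rank at least two, so they miss the very general member of every polarized family. Even for moduli of sheaves on abelian surfaces, the recent construction of \cite{MPP26} depends on a further conjecture. Our first result settles the problem in dimensions four and six. We say that $X$ has {\it type $\Kum_n$} if it is a deformation of $K_n(A)$.

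\begin{theorem}\label{main}
Conjecture \ref{conj} holds for every projective hyperk\"ahler manifold of type $\Kum_2$ or $\Kum_3$.
\end{theorem}

The polarized manifolds in question form infinitely many four-dimensional families. Their numerical types are listed in Table \ref{types}, in terms of integers $d\geq 1$ and $m$ which appear in the proof.

\begin{table}[h]
\small
\begin{tabular}{c|cccc}
$n=2$, $|m|$ & $0$ & $1$ & $2$ & $3$\\
\hline
divisibility & $1$ & $6$ & $3$ & $2$\\
square & $2d$ & $72d-6$ & $18d-6$ & $8d-6$
\end{tabular}

\vspace{6pt}

\begin{tabular}{c|ccccc}
$n=3$, $|m|$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\hline
divisibility & $1$ & $8$ & $4$ & $8$ & $2$\\
square & $2d$ & $128d-8$ & $32d-8$ & $128d-72$ & $8d-8>0$
\end{tabular}\vspace{3pt}
\caption{Primitive polarizations in type $\Kum_n$}
\label{types}
\end{table}

The difficulty is that the known subvarieties of $K_n(A)$ have no evident reason to deform. Rational curves do deform, but a family of them only accounts for orbits of dimension one. We combine rational curves with a second structure which survives deformation: a symplectic involution $\iota$, whose fixed locus has a component $W$ of codimension two \cite{HT13, Flo24}. This is a K3 surface if $n=2$ and a fourfold of type $K3^{[2]}$ if $n=3$. It contains many constant cycle subvarieties, but they are one dimension too small. Our second result supplies the missing dimension.

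\begin{theorem}\label{curves}
Let $n=2$ or $3$. Every connected component of the moduli space of polarized manifolds of type $\Kum_n$ has a nonempty analytic open subset over which the following holds: A general point of $W$ lies on a rational curve in $X$ which is not contained in $W$.
\end{theorem}

We construct these curves on $K_n(A)$ from plane sections of a Kummer quartic, and then deform them together with the involution. The deformation argument is an equivariant form of the one in \cite{Ran95, CMP24}, and the device of correcting a curve class by fibers of the Hilbert--Chow morphism is taken from \cite{CMP24, MP18}. We use Mumford's theorem to keep a locus at its expected dimension, so that it spreads out over moduli; compare the treatment of the flex divisor in \cite{AE23}.

For $n=3$, Floccari \cite{Flo24} showed that a finite quotient of $X$ is birational to a moduli space of sheaves on a K3 surface, and Floccari and Fu \cite{FF26} used this to prove Beauville's weak splitting property. Pulling constant cycle subvarieties back from that quotient would require control of the group action on $\CH_0(X)$. Our proof does not need this.

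Section \ref{sec:lift} reduces Theorem \ref{main} to Theorem \ref{curves}. Section \ref{sec:curves} constructs the invariant curves on $K_n(A)$, and Section \ref{sec:deform} deforms them into each component of the moduli space.

\section{Lifting from the fixed locus}
\label{sec:lift}

We work over $\C$. Subvarieties are closed and irreducible, and $\sigma$ denotes the symplectic form. We use Mumford's theorem \cite{Mum69} in the following form.

\begin{theorem}[{\cite[Lem.~1.1 and Thm.~1.3]{Voi16}}]\label{mumford}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item Let $u\colon Y\to X$ and $Y\to Y'$ be morphisms of varieties, with $Y$ smooth, such that $u$ sends each fiber of $Y\to Y'$ into an orbit. Then the general fiber is tangent to the kernel of $u^*\sigma$.
\item A subvariety $Z\subset S_iX$ has codimension at least $i$. If equality holds, then $\sigma|_Z$ has generic rank $2n-2i$, and a general point of $Z$ lies on a constant cycle subvariety of dimension $i$ contained in $Z$.
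\end{enumerate}
\end{theorem}

\begin{definition}
A {\it Voisin subvariety} of codimension $i$ is a subvariety of codimension $i$ in $X$ which is contained in $S_iX$.
\end{definition}

So Conjecture \ref{conj} asks for a Voisin subvariety of each codimension $i\leq n$. The next lemma is standard.

\begin{lemma}\label{specialize}
Let $\mathfrak X\to T$ be a smooth projective family of hyperk\"ahler manifolds over a smooth irreducible variety. Then $\bigcup_t S_iX_t$ is a countable union of closed subsets of $\mathfrak X$. If Conjecture \ref{conj} holds for all fibers over a nonempty analytic open subset of $T$, then it holds for all fibers.
\end{lemma}

\begin{proof}
The pairs of rationally equivalent points in a common fiber form a countable union of closed subsets $\mathfrak R_k\subset \mathfrak X\times_T\mathfrak X$, see \cite[Lem.~3.2]{Voi14}. A point $x$ lies in $S_iX_t$ if and only if one of the projective morphisms $\mathfrak R_k\to\mathfrak X$ has fiber dimension at least $i$ over $x$. For each $k$ this is a closed condition, which proves the first claim. Applying semicontinuity once more, the set of $t$ with $\dim S_iX_t\geq 2n-i$ is a countable union of closed subsets of $T$. If it contains an analytic open set, one of these closed subsets is $T$ by Baire's theorem.
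\end{proof}

From now on, $n=2$ or $3$. For an abelian surface $A$, let $K_n(A)\subset A^{[n+1]}$ be the fiber of the sum map over $0$. Let $\iota$ be the involution of $K_n(A)$ induced by $-1$. It acts trivially on $H^2$.

\begin{definition}
Let $W^\circ\subset K_n(A)$ be the set of reduced subschemes of the form
$$\{a_1,-a_1,0\}\ \textrm{ if }n=2,\qquad \{a_1,-a_1,a_2,-a_2\}\ \textrm{ if }n=3,$$
and let $W$ be its closure.
\end{definition}

Then $W$ is a connected component of the fixed locus of $\iota$. It is smooth and symplectic of codimension two. It is a K3 surface for $n=2$ \cite{HT13} and has type $K3^{[2]}$ for $n=3$ \cite[Lem.~2.9]{Flo24}.

Let $\mathfrak X\to\Def$ be the Kuranishi family of $X_0=K_n(A)$. Since $\iota$ is trivial on $H^2$, it extends to a fiberwise involution of $\mathfrak X$ \cite[Thm.~2.1]{HT13}. So $W$ extends to a smooth family $\mathfrak W\to\Def$ of fixed components $W_s\subset X_s$.

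\begin{lemma}\label{dense}
Suppose $X_s$ is projective. For each $0\leq j\leq n-1$, the union of the Voisin subvarieties of codimension $j$ in $W_s$ is Zariski dense in $W_s$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Constant cycle curves are Zariski dense on every projective K3 surface \cite[Lem.~2.3]{Voi15}, which settles $n=2$.

Let $n=3$. The restriction $H^2(X_s,\Q)\to H^2(W_s,\Q)$ is nonzero on $H^{2,0}$, and $b_2(X_s)=7$. So the transcendental lattice of $W_s$ has rank at most $6$. Its orthogonal complement in the Mukai lattice is even and indefinite of rank at least $18$, with discriminant group of length at most $6$. It therefore contains a hyperbolic plane \cite[Cor.~1.13.5]{Nik79}. By \cite[Prop.~4]{Add16}, $W_s$ is birational to a smooth projective moduli space $M$ of stable sheaves on a K3 surface $S$. As $\CH_0$ is a birational invariant, it suffices to treat $M$.

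Let $o_S$ be the canonical zero-cycle. By \cite[Thm.~0.1 and Sec.~2]{SYZ20}, following \cite[Prop.~1.3]{OG13}, there is a subvariety $R\subset M\times S^{[2]}$, dominant and generically finite over both factors, such that
$$c_2(\mathcal E)-[\zeta]\in\Z\, o_S\quad\textrm{for all }(\mathcal E,\zeta)\in R.$$
By \cite{MZ20}, two points of $M$ are rationally equivalent if they have the same $c_2$ in $\CH_0(S)$. Let $R^\circ\subset R$ be a dense open subset which is \'etale over both factors.

For constant cycle curves $C,C'\subset S$, pull back the surface $C+C'$ and the threefold $C+S$ from $S^{[2]}$ to $R^\circ$, and map them to $M$. The first gives constant cycle surfaces. The second gives threefolds covered by constant cycle curves, namely those coming from $C+y$ for $y\in S$. Both collections are Zariski dense as $C$ and $C'$ vary.
\end{proof}

\begin{proposition}\label{lift}
Suppose $X_s$ is projective, and that every point in some nonempty analytic open subset of $W_s$ lies on a rational curve in $X_s$ not contained in $W_s$. Then the same is true of a general point of $W_s$, and Conjecture \ref{conj} holds for $X_s$.
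\end{proposition}

\begin{proof}
The maps $f\colon\bP^1\to X_s$ with $f(\infty)\in W_s$ and $f(\bP^1)\not\subset W_s$ are parameterized by countably many varieties. By Baire's theorem, one of them dominates $W_s$. After cutting it down and shrinking, we get a dense open subset $U\subset W_s$, a finite surjection $e\colon V\to U$, and a morphism $F\colon V\times\bP^1\to X_s$ with
$$F(v,\infty)=e(v)\quad\textrm{and}\quad F(\{v\}\times\bP^1)\not\subset W_s\quad\textrm{for all }v\in V.$$

Let $Z\subset W_s$ be any subvariety meeting $U$. Choose a component $\widetilde Z$ of $e^{-1}(Z)$ dominating $Z$, and let $Z^+$ be the closure of $F(\widetilde Z\times\bP^1)$. It is irreducible, contains $Z$, and is not contained in $W_s$. Hence $\dim Z^+=\dim Z+1$. A general point of $Z^+$ is joined to a general point of $Z$ by a rational curve. In particular, if $Z$ is constant cycle in $W_s$, then $Z^+$ is constant cycle in $X_s$.

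Now fix $0\leq j\leq n-1$. By Lemma \ref{dense}, there is a Voisin subvariety $Z\subset W_s$ of codimension $j$ meeting $U$. A general $z\in Z$ lies in $U$ and on a $j$-dimensional constant cycle subvariety $K\subset W_s$, by Theorem \ref{mumford}(2). The orbit of $z$ in $X_s$ contains $K^+$, so $z\in S_{j+1}X_s$. Thus a general point of $Z^+$ lies in $S_{j+1}X_s$. This set is a countable union of closed subsets, so it contains $Z^+$. Finally, $\dim Z^+=2n-(j+1)$.
\end{proof}

\section{Invariant rational curves}
\label{sec:curves}

Let $(P,\Theta)$ be a principally polarized abelian surface of Picard rank one, with $\Theta$ symmetric. All sections of $\mathcal O(2\Theta)$ are even, and they define a morphism $\kappa\colon P\to\bP^3$ which embeds $P/\pm1$ as a Kummer quartic. Put
$$\Pi:=\{C\in|2\Theta|\,\big|\,0\in C\}\ \textrm{ if }n=2,\qquad \Pi:=|2\Theta|\ \textrm{ if }n=3.$$
So $\dim\Pi=n$. When $n=2$, let $Q_C$ be the quadratic term at $0$ of the equation of $C$. Because $\kappa$ embeds the node of $P/\pm1$, taking the quadratic term identifies $\Pi$ with the space of binary quadrics up to scale.

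Let $C\in\Pi$ be general. For $n=3$, it is a smooth curve of genus $5$ missing $P[2]$. For $n=2$, it has an ordinary node at $0$, is otherwise smooth, and misses the other points of $P[2]$. It is irreducible, since two curves on $P$ cannot have intersection number one.

In both cases the normalization $\nu\colon\widetilde C\to P$ is unramified, and $\widetilde C$ has genus $n+2$. The involution $-1$ lifts to an involution $\jmath$ of $\widetilde C$, and $\overline C:=\widetilde C/\jmath$ has genus $n$. For $n=3$, $\jmath$ is free and $\overline C$ is a smooth plane quartic. For $n=2$, the fixed points of $\jmath$ are the two points over the node.

We identify all tangent spaces of $P$ by translation.

\begin{definition}
A {\it parallel tangency} is a tuple $(C,\xi,a_1,\dots,a_{n-1})$, where $C\in\Pi$, $\xi\in\bP(T_0P)$, and the $a_i$ are smooth points of $C$ with tangent direction $\xi$. If $n=2$, we also require $Q_C(\xi)=0$.
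\end{definition}

\begin{lemma}\label{tangency}
There is an irreducible family $B$ of parallel tangencies, of dimension $2n-2$, which dominates both $P^{n-1}$ and $\Pi$.
\end{lemma}

\begin{proof}
Let $(a_i)\in P^{n-1}$ be general. The members of $\Pi$ through the $a_i$ form a pencil, cut out by the planes containing a line. This line joins $\kappa(a_1)$ to $\kappa(0)$ if $n=2$, and to $\kappa(a_2)$ if $n=3$. It is transverse to the quartic at each $\kappa(a_i)$. So every member of the pencil is smooth at $a_i$, and its tangent direction there defines an isomorphism $\xi_i$ from the pencil to $\bP(T_0P)$.

If $n=3$, the isomorphisms $\xi_1$ and $\xi_2$ agree at some member. If $n=2$, the expression $Q_C(\xi_1(C))$ is a cubic form on the pencil, so it vanishes at some member. Hence parallel tangencies dominate $P^{n-1}$. Choose an irreducible family $B$ of them which is dominant and generically finite over $P^{n-1}$.

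As $P$ contains no elliptic curve, the Gauss map of every curve on $P$ is nonconstant. So a given pair $(C,\xi)$ admits only finitely many points $a_i$. If $n=2$, a given $C$ admits at most two directions $\xi$. The fibers of $B\to\Pi$ therefore have dimension at most $n-2$, and the image has dimension $n$.
\end{proof}

Take a general point of $B$. If $n=2$, let $p\in\widetilde C$ be the point on the branch at $0$ tangent to $\xi$. Define a reduced $\jmath$-invariant divisor of degree $n+1$ on $\widetilde C$ by
$$D:=a_1+\jmath a_1+p\ \textrm{ if }n=2,\qquad D:=a_1+\jmath a_1+a_2+\jmath a_2\ \textrm{ if }n=3.$$

\begin{lemma}\label{pencil}
There is a function $\psi\colon\widetilde C\to\bP^1$ with polar divisor $D$ and $\psi\circ\jmath=-\psi$.
\end{lemma}

\begin{proof}
A nonzero $1$-form on $P$ which kills $\xi$ pulls back to a nonzero anti-invariant form on $\widetilde C$ vanishing on $D$. Since $\overline C$ has genus $n$, it has a nonzero $1$-form vanishing at the images of the $n-1$ points $a_i$. Its pullback is invariant and also vanishes on $D$, because $p$ is a ramification point. So $h^0(K_{\widetilde C}-D)\geq2$. The degree of $D$ is the genus minus one, so $h^0(D)\geq 2$ by Riemann--Roch.

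An invariant element of $H^0(D)$ descends to a function on $\overline C$ with at most $n-1$ poles. Since $\overline C$ has genus $2$ or is a smooth plane quartic, this function is constant. Hence $H^0(D)$ contains a nonzero anti-invariant function $\psi$.

The polar divisor of $\psi$ is invariant and has degree at least two. If it is not $D$, it is $a_i+\jmath a_i$ for some $i$. The sum in $P$ of a fiber of $\psi$ is constant, as any map $\bP^1\to P$ is, so this sum is zero. The general fiber is then $x+\jmath x$, and $\psi$ is invariant. This is a contradiction.
\end{proof}

Fix $d\geq1$, and let $\phi\colon P\to A$ be an isogeny with cyclic kernel of order $d$. Set $H:=\phi_*[\Theta]$. Choose a symplectic basis $e_1,f_1,e_2,f_2$ of $H_1(P,\Z)$ such that $e_1'=e_1/d$ generates the kernel. Then $H$ corresponds up to sign to $d\,e_1'\wedge f_1+e_2\wedge f_2$. So $H$ is a primitive polarization with $H^2=2d$.

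The map $\phi\nu$ is birational onto its image. Otherwise $C$ would be invariant under a nonzero translation, necessarily by a point of $P[2]$. But the fixed locus of such a translation in $|2\Theta|$ is a pair of lines, and $C$ is general in $\Pi$.

For $t\in\bP^1$, define
$$z_t:=(\phi\nu)_*\psi^*(t)\in A^{(n+1)}.$$
These cycles have sum zero, and $z_\infty$ is reduced. So $t\mapsto z_t$ lifts along the Hilbert--Chow morphism $HC$ to a map
$$f\colon\bP^1\to K_n(A),\qquad f(-t)=\iota f(t),\qquad f(\infty)\in W^\circ.$$
It is birational onto its image, because $\phi\nu$ is.

After shrinking $B$, we may assume that it is smooth and that these maps form a morphism $F\colon B\times\bP^1\to K_n(A)$. By Lemma \ref{tangency}, $F(\cdot,\infty)\colon B\to W$ is dominant, and we may assume it is \'etale. Every holomorphic $2$-form on $B\times\bP^1$ comes from $B$. Restricting to $t=\infty$, we find
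\begin{equation}\label{form}
F^*\sigma=\mathrm{pr}_B^*\,\sigma_B,\qquad\textrm{with }\sigma_B\textrm{ nondegenerate}.
\end{equation}

\begin{lemma}\label{position}
For a general point of $B$, every cycle $z_t$ has at least $n$ distinct points, and every $\iota$-invariant $z_t$ lies in $W^\circ$. In particular, $f(0)\in W^\circ$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of cycles of sum zero which violate one of the two conditions. Those with at most $n-1$ distinct points form a set of dimension $2n-4$. An invariant cycle is a sum of pairs $\{a,-a\}$ and $2$-torsion points. If it is not in $W^\circ$, it involves at most $n-2$ distinct pairs with $a\notin A[2]$. So $\dim\Sigma\leq2n-4$.

Suppose the general curve meets $HC^{-1}(\Sigma)$. Then there is a multisection $B'$ of $B\times\bP^1\to B$ which maps into $HC^{-1}(\Sigma)$. Since $\dim B'=2n-2$, the fibers of $B'\to\Sigma$ have positive dimension. They map into fibers of $HC$, which are rationally chain connected. By Theorem \ref{mumford}(1), the pullback of $\sigma$ to $B'$ is degenerate. This contradicts (\ref{form}).
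\end{proof}

Recall from \cite{Bea83} that $H^2(K_n(A),\Z)=H^2(A,\Z)\oplus\Z\delta$, where $2\delta$ is the class of the exceptional divisor $E$. The Beauville--Bogomolov form $q$ extends the intersection form of $A$, the sum is orthogonal, and $q(\delta)=-(2n+2)$. We use $q$ to regard curve classes as elements of the dual lattice. A fiber of $HC$ over a general point of $HC(E)$ then has class $\ell:=\delta/(2n+2)$.

\begin{lemma}\label{class}
For a general point of $B$, there is an integer $c\geq0$ such that $f^{-1}(E)$ consists of $2n+2+c$ pairs $\{t,-t\}$ with $t\neq0,\infty$, and
$$f_*[\bP^1]=2H-(2n+2+2c)\,\ell.$$
\end{lemma}

\begin{proof}
For $\alpha\in H^2(A,\Z)$, the degree of $f^*\alpha$ equals the degree of $(\phi\nu)^*\alpha$, which is $2H\cdot\alpha$. So $f_*[\bP^1]=2H-k\ell$, where $2k=\deg f^*E$.

Let $f(t_0)\in E$. By Lemma \ref{position}, we have $t_0\neq0,\infty$, and $z_{t_0}$ has exactly one double point. Let $u(t)\in\C^2$ be the difference, in flat coordinates, of the two points of $z_t$ which collide at $t_0$. It is defined up to sign. The ideal of $E$ is locally generated by the quadratic monomials in $u$, so $f^*E$ has multiplicity $2\,\mathrm{ord}_{t_0}u$ at $t_0$. There are two cases.

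In the first case, $\psi$ has a simple ramification point over $t_0$. Since $\phi\nu$ is unramified, $\mathrm{ord}_{t_0}u=1/2$, and the multiplicity is one. By the Hurwitz formula, there are $4n+4$ such points $t_0$.

In the second case, $\psi$ is unramified over $t_0$, and two points of the fiber have the same image in $A$. We claim that the multiplicity is two. Ordering the points of $z_t$ gives a local analytic lift $\widetilde F$ of $F$ to
$$A_0^{n+1}:=\{(x_i)\in A^{n+1}\,\big|\,\textstyle\sum x_i=0\}.$$
The form $\sigma$ lifts to a translation-invariant symplectic form on $A_0^{n+1}$, and the subvariety $L=\{x_1=x_2\}$ is symplectic of dimension $2n-2$. As our point of $B$ is general, $t_0$ extends to a local section of $B\times\bP^1\to B$ which $\widetilde F$ maps into $L$. By (\ref{form}), this map is a local isomorphism onto $L$. Again by (\ref{form}), the vector $\partial_t\widetilde F$ is orthogonal to the image of $d\widetilde F$, and hence to $T_L$. It is nonzero, because $\phi\nu$ is unramified. As $L$ is symplectic, it is not tangent to $L$. So $\mathrm{ord}_{t_0}u=1$, as claimed.

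The involution $t\mapsto-t$ preserves both cases. If the second occurs at $2c$ points, then $2k=4n+4+4c$.
\end{proof}

\begin{definition}
Let $\Gamma$ be a nodal curve obtained from a {\it handle} $\bP^1$ by attaching $2r$ copies of $\bP^1$, the {\it teeth}, at distinct points $\pm t_1,\dots,\pm t_r\neq0,\infty$. Let $\jmath$ be an involution of $\Gamma$ extending $t\mapsto-t$. An {\it invariant comb} through $w\in W$ is a map $\gamma\colon\Gamma\to K_n(A)$ such that:
\begin{enumerate}
\item $\gamma\circ\jmath=\iota\circ\gamma$, $\gamma(\infty)=w$, and $\gamma(0)\in W$;
\item each component maps birationally onto its image, and no tooth has the same image as the handle.
\end{enumerate}
\end{definition}

Note that $\iota$ acts nontrivially on the image of the handle, so this image is not contained in $W$.

\begin{proposition}\label{comb}
For every integer $m$ with $|m|\leq n+1$, a general point of $W$ lies on an invariant comb of class $2(H-m\ell)$.
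\end{proposition}

\begin{proof}
Take $f$ as the handle, and put $r:=n+1+c-m$. Then $0\leq r\leq 2n+2+c$, so by Lemma \ref{class} we can choose $r$ pairs $\pm t_i$ in $f^{-1}(E)$. The fiber of $HC$ through $f(\pm t_i)$ is a smooth rational curve of class $\ell$, and $\iota$ exchanges the two fibers of a pair. Attach these fibers as teeth. They differ from the handle, which is not contracted by $HC$. The total class is
$$2H-(2n+2+2c-2r)\ell=2(H-m\ell).\qedhere$$
\end{proof}

\section{Deforming the curves}
\label{sec:deform}

Let $X_0=K_n(A)$. The form $\sigma|_W$ has rank $2n-2$, so $W\not\subset S_2X_0$ by Theorem \ref{mumford}(2). Since $S_2X_0$ is a countable union of closed subsets, a very general $w\in W$ satisfies
\begin{equation}\label{orbit}
\dim O_w\leq1.
\end{equation}
Fix such a point, and an invariant comb $\gamma\colon\Gamma\to X_0$ through it of class $2\eta$, where $\eta:=H-m\ell$.

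The comb is a stable map without automorphisms. Consider the analytic germ at $[\gamma]$ of the space of genus zero stable maps to fibers of $\mathfrak X\to\Def$. Composition with $\iota$ acts on this germ. Let $\mathcal M$ be the fixed locus. It parameterizes the deformations $\gamma'\colon\Gamma'\to X_s$ to which $\jmath$ extends, compatibly with $\iota$.

\begin{lemma}\label{expected}
We have $\dim\mathcal M\geq\dim\Def+2n-3$.
\end{lemma}

\begin{proof}
The tangent and obstruction spaces $T^1$, $T^2$ for the stable map $\gamma$, relative to $\Def$, fit into the usual exact sequence
\begin{align*}
0\to\mathrm{Hom}(\Omega_\Gamma,\mathcal O_\Gamma)&\to H^0(\gamma^*T_{X_0})\to T^1\\
&\to\mathrm{Ext}^1(\Omega_\Gamma,\mathcal O_\Gamma)\to H^1(\gamma^*T_{X_0})\to T^2\to0.
\end{align*}
The equivariant deformations are governed by the invariant parts, which we mark with a superscript $+$. So $\dim\mathcal M-\dim\Def$ is at least
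$$\chi(\gamma^*T_{X_0})^++\dim\mathrm{Ext}^1(\Omega_\Gamma,\mathcal O_\Gamma)^+-\dim\mathrm{Hom}(\Omega_\Gamma,\mathcal O_\Gamma)^+.$$

The last two terms count moduli minus automorphisms of $(\Gamma,\jmath)$. The handle contributes $-1$. Each pair of teeth adds one position, one smoothing parameter and two automorphisms. So the total is $-1$.

The bundle $\gamma^*T_{X_0}$ has degree zero on every component. The kernel of its restriction to the handle is a sum of bundles of Euler characteristic zero on the teeth, exchanged in pairs. So we may replace it by its restriction $\mathcal V$ to the handle. Let $\pi\colon\bP^1\to\bP^1$ be the quotient by $\jmath$. The cokernel of $\pi^*(\pi_*\mathcal V)^+\hookrightarrow\mathcal V$ is the sum of the $(-1)$-eigenspaces at $0$ and $\infty$. Both points map to $W$, which has codimension two, so the cokernel has length $4$. Thus $(\pi_*\mathcal V)^+$ has rank $2n$ and degree $-2$, and $\chi(\mathcal V)^+=2n-2$.
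\end{proof}

Let $\Delta\subset\Def$ be the smooth hypersurface on which $\eta$ remains a Hodge class. The map $\mathcal M\to\Def$ has image in $\Delta$. The fixed point $\infty$ of $\jmath$ is a smooth point of $\Gamma$, and it extends to a section of fixed points. Evaluating along this section defines
$$\mathrm{ev}\colon\mathcal M\to\mathfrak W|_\Delta,\qquad[\gamma]\mapsto w.$$

\begin{lemma}\label{isolated}
The point $[\gamma]$ is isolated in $\mathrm{ev}^{-1}(w)$.
\end{lemma}

\begin{proof}
Let $\gamma_\lambda\colon\Gamma_\lambda\to X_0$ be a deformation of $\gamma$ over a disk, lying in $\mathrm{ev}^{-1}(w)$. Each image is a connected union of rational curves through $w$, so it lies in $O_w$. By (\ref{orbit}), $O_w$ contains only countably many irreducible curves. Hence the images of the components of $\Gamma_\lambda$ do not move with $\lambda$.

No node of $\Gamma$ is smoothed. Otherwise, one component of $\Gamma_\lambda$ would specialize to a curve containing the handle and a tooth. These two would map onto the same irreducible curve, which is excluded by the definition of a comb.

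So $\Gamma_\lambda$ has the same components as $\Gamma$, and each is the normalization of its fixed image. Each node maps into the finite intersection of two fixed distinct curves, so its position on both components is constant. Thus $\gamma_\lambda\cong\gamma$.
\end{proof}

\begin{proposition}\label{spread}
For all $s\in\Delta$ close to $0$, the class $2\eta$ is effective on $X_s$, and every point in some nonempty analytic open subset of $W_s$ lies on a rational curve not contained in $W_s$.
\end{proposition}

\begin{proof}
The space $\mathfrak W|_\Delta$ is smooth of dimension $(\dim\Def-1)+(2n-2)$. By Lemma \ref{expected}, this is at most $\dim\mathcal M$. By Lemma \ref{isolated}, $\mathrm{ev}$ is a finite map of germs. So its image contains a neighborhood of $w$, and this neighborhood meets $W_s$ for all small $s\in\Delta$.

For $[\gamma']\in\mathcal M$, the component of $\Gamma'$ containing the marked fixed point is rational. It contains a deformation of a small disk around $\infty$ in the handle. Since $\gamma$ does not map this disk into $W$, the map $\gamma'$ does not send that component into $W_s$, provided $\gamma'$ is close to $\gamma$.
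\end{proof}

It remains to check that the classes $\eta$ reach every polarization. A similar normal form is used in \cite{MP18}.

\begin{lemma}\label{monodromy}
Let $X$ have type $\Kum_n$, and let $h$ be a primitive ample class of divisibility $N$. There are integers $d\geq1$ and $|m|\leq n+1$ such that, for $(A,H)$ as in Section \ref{sec:curves}, some parallel transport operator $H^2(X,\Z)\to H^2(K_n(A),\Z)$ sends $h$ to $N(H-m\ell)$.
\end{lemma}

\begin{proof}
Identify $H^2(X,\Z)$ with the lattice $H^2(K_n(A'),\Z)$ by parallel transport, for some abelian surface $A'$. The discriminant group is cyclic of order $2n+2$, generated by $\ell$. Choose $|m|\leq n+1$ such that $h/N$ and $-m\ell$ have the same class in it. The lattice is even, so
$$2d:=q(h/N)+\frac{m^2}{2n+2}$$
is a positive even integer. Take $(A,H)$ with this value of $d$. Deforming $A'$ to $A$ through complex tori, we may assume $A'=A$, since such a deformation preserves $\delta$.

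Now $h/N$ and $\eta=H-m\ell$ are primitive vectors of the dual lattice. They have the same square, and the same class of order $N$ in the discriminant group. The lattice contains two orthogonal hyperbolic planes. By Eichler's criterion \cite[Prop.~3.3]{GHS09}, some isometry sends $h$ to $N\eta$, has determinant one, preserves the orientation of positive $3$-planes, and acts trivially on the discriminant group. Every isometry with the last three properties is a monodromy operator \cite[Thm.~1.4]{Mar23}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $(X,h)$ be a point of the given component, with $h$ primitive. Take $d$ and $m$ from Lemma \ref{monodromy}, and put $h':=N\eta$. Proposition \ref{comb} provides an invariant comb of class $2\eta$ through a very general point of $W$, so Proposition \ref{spread} applies.

For very general $s\in\Delta$ near $0$, the N\'eron--Severi group of $X_s$ is $\Z h'$. Since $q(h')>0$, the manifold $X_s$ is projective \cite{Huy99}. The class $h'$ is positive on the effective class $2\eta$, so it is the ample generator. By \cite[Cor.~7.4]{Mar11}, polarized manifolds whose polarizations are matched by a parallel transport operator lie in the same component of the moduli space. So $(X_s,h')$ lies in the component of $(X,h)$.

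A small neighborhood of $s$ in $\Delta$ is the local deformation space of the polarized manifold $(X_s,h')$. It therefore maps onto an open subset of the moduli space. The assertion holds there by Propositions \ref{spread} and \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a primitive ample class $h$ on $X$. Embed the members of the component of $(X,h)$ in projective space by a fixed large multiple of the polarization. They are then the fibers of a family over a connected open subset $T$ of a Hilbert scheme. Polarized deformations are unobstructed, so $T$ is smooth, and hence irreducible. By Theorem \ref{curves} and Proposition \ref{lift}, Conjecture \ref{conj} holds over a nonempty analytic open subset of $T$. By Lemma \ref{specialize}, it holds for $X$.
\end{proof}

\begin{example}
Let $n=2$, $d=1$ and $m=3$, so that $A=P$. The only two points of $\widetilde C$ with the same image in $P$ lie over the node, and $\psi$ sends them to $0$ and $\infty$. So $c=0$ and the comb has no teeth. It is an invariant trigonal pencil on a curve of genus $4$. Its class is $2\Theta-\delta$, of square $2$ and divisibility $2$. On a general fourfold with this polarization, the deformed curves which meet a suitable constant cycle curve of the K3 surface $W$ sweep out a constant cycle Lagrangian surface.
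\end{example}

\begin{remark}
Let $X$ be as in Theorem \ref{curves}, of Picard rank one. In the notation of Proposition \ref{lift}, the divisor $W^+$ is ample, and each of its points is rationally equivalent to a point of $W$. Every curve in $X$ meets $W^+$, and $W\subset S_1X$. So a point of $X$ has a positive-dimensional orbit if and only if it is rationally equivalent to a point of $W$.
\end{remark}

\begin{question}
The subvarieties constructed in Proposition \ref{lift} all lie in the divisor $W^+$. Are constant cycle Lagrangian subvarieties Zariski dense in a very general polarized manifold of type $\Kum_2$ or $\Kum_3$?
\end{question}

\begin{remark}
The restriction to $n\leq3$ is essential to the method. In general, the largest fixed component of $\iota$ on $K_n(A)$ has codimension $2\lfloor n/2\rfloor$. For $n\geq4$, one would need constant cycle subvarieties of dimension $\lfloor n/2\rfloor\geq 2$ through its points, and rational curves no longer suffice. We do not prove Conjecture \ref{conj} in these dimensions.
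\end{remark}

\end{document}
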